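\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Proj}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\WBPP}{\textsf{WBPP}}
\newcommand{\BPP}{\textsf{BPP}}
\newcommand{\CDF}{\textsf{CDF}}
\newcommand{\cl}[1]{\mathbf{#1}}
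\newcommand{\CP}[1]{\cl C_{#1}\cl P}
\newcommand{\ourclass}{\cl{BPP}^{\CP2}}

\title{Weighted basic parallel processes\\ and the counting hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clemente (CONCUR 2024) showed that equivalence of \emph{weighted basic parallel
processes} (\WBPP) can be decided in doubly exponential space. We place the
problem in the third level of the counting hierarchy, and hence in polynomial
space. More precisely, it can be solved in randomised polynomial time with an
oracle for $\cl{PP}^{\cl{PP}}$, even when the transitions are given by algebraic
circuits. The same bound follows for multiplicity equivalence of basic parallel
processes, for language equivalence of unambiguous ones, and for zeroness of
constructible differentially finite power series.

We also show that a nonzero \WBPP\ series with $k$ nonterminals and degree $D$
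is nonzero on some word of length at most $2(2k(D+k))^k$. The previous bound was
doubly exponential in $k$. For each fixed $k$ the new one is optimal up to a
constant factor.

Both results start by merging the noncommuting derivations of a \WBPP\ into a
single derivation of almost the same degree. The algorithm then finds an order
of vanishing along a trajectory without computing any Taylor coefficient. It
uses a formula of Gabrielov to express this order through the numbers of
solutions of $k$ polynomial systems of polynomial size.
\end{abstract}

\section{Introduction}

This paper is about the cost of deciding whether two weighted basic parallel
processes have the same behaviour. We first recall where the problem comes from
and what is known about it.

\subsection{Motivation and context}

\paragraph{Weighted automata and process algebra.}
A \emph{weighted basic parallel process} (\WBPP) assigns a rational number to
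every finite word. Its configurations are polynomials, each letter acts on them
as a derivation, and the value of a word is obtained by evaluating the
configuration that it reaches. Clemente~\cite{Cle24} introduced the model as a
common extension of weighted finite automata and of \emph{basic parallel
processes} (\BPP) whose accepting runs are counted. For \BPP, language
equivalence is undecidable~\cite{Hir94} and bisimilarity is
$\cl{PSPACE}$-complete~\cite{Srb02,Jan03}.

By subtraction, equivalence of \WBPP\ reduces to \emph{zeroness}: do all words
have value zero? The main theorem of~\cite{Cle24} places zeroness in
$2\text{-}\cl{EXPSPACE}$. Its proof bounds the length of a chain of polynomial
ideals, extending work of Novikov and Yakovenko~\cite{NY99}. It follows that a
nonzero series with $k$ nonterminals and degree $D$ has a \emph{witness}, that
is, a word of nonzero value, of length $D^{k^{O(k^2)}}$. The algorithm guesses
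and evaluates such a word.

\paragraph{Polynomial differential equations.}
Over one letter, a \WBPP\ is a system of polynomial ordinary differential
equations with an initial condition. Zeroness asks whether a given polynomial
vanishes on the solution. With several commuting letters one obtains the
\emph{constructible differentially finite} (\CDF) power series of Bergeron,
Reutenauer and Sattler~\cite{BR90,BS95}, which arise in combinatorial
enumeration. Their zeroness problem is in $2\text{-}\cl{EXPTIME}$
by~\cite{Cle24}.

\paragraph{The counting hierarchy.}
The levels of the counting hierarchy~\cite{Wag86} are $\CP0=\cl P$ and
$\CP{i+1}=\cl{PP}^{\CP i}$. All of them lie in $\cl{PSPACE}$. Hilbert's
Nullstellensatz~\cite{AGS26} and the existential theory of the
reals~\cite{Mei26,OAI26} were recently placed in this hierarchy. These results
do not apply directly to zeroness. They concern polynomially many equations,
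whereas a shortest witness can be exponentially long, and its value is defined
by exponentially many successive differentiations.

\subsection{Contributions}

We write complexity classes in boldface, so that $\cl{BPP}$ is bounded-error
probabilistic polynomial time and \BPP\ is the process model. Our main result is
the following.

\begin{theorem}\label{thm:main}
Zeroness of \WBPP\ is in $\ourclass\subseteq\CP3\subseteq\cl{PSPACE}$. This
holds even when the transitions and the initial configuration are given by
algebraic circuits.
\end{theorem}

\noindent
Thus, unlike bisimilarity, the problem is not $\cl{PSPACE}$-hard unless
$\cl{PSPACE}=\CP3$. The applications to \BPP\ in~\cite{Cle24} improve
accordingly.

\begin{corollary}\label{cor:bpp}
For \BPP\ in standard form, multiplicity equivalence is in $\ourclass$, and so
is language equivalence of unambiguous \BPP.
\end{corollary}

The first step, in \S\ref{sec:witness}, replaces the derivations of a \WBPP\ by
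one generic derivation, whose degree is larger by at most $k-1$. Together with a
known multiplicity estimate, this determines the length of shortest witnesses up
to a factor that depends only on $k$. Put
\[
  \Lambda(k,D):=2\bigl(2k(D+k)\bigr)^k .
\]

\begin{theorem}\label{thm:witness}
Let $k,D\ge1$. Consider a \WBPP\ with $k$ nonterminals whose transitions and
initial configuration have degree at most $D$. If its series is nonzero, then it
has a witness of length at most $\Lambda(k,D)$. Conversely, there is such a
\WBPP, over one letter, whose shortest witness has length $D+D^2+\dots+D^k$.
\end{theorem}

\noindent
Guessing and evaluating a witness would now take exponential space. In
\S\ref{sec:zeroness} we avoid the evaluation altogether. After a perturbation of
high order, the order of vanishing of the initial configuration along the
generic derivation becomes an alternating sum of Milnor numbers. These involve
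only its first $k-1$ derivatives, and they can be found by counting solutions of
small polynomial systems. In \S\ref{sec:cdf} we apply the result to \CDF\ power
series.

\begin{theorem}\label{thm:cdf}
Zeroness of multivariate \CDF\ power series is in $\ourclass$. So is the problem
of deciding whether a system of \CDF\ equations has a power series solution with
a given initial value.
\end{theorem}

We do not determine the exact complexity of zeroness. The lower bound that we
prove is hardness for polynomial identity testing (Proposition~\ref{prop:pit}).

\subsection{Related works}

Later work of Clemente relates \WBPP\ to polynomial control
systems~\cite{Cle25a}, decides commutativity of their series and solvability of
\CDF\ equations~\cite{Cle25b}, and extends the ideal chain method to other
products of series~\cite{Cle26}. We know of no previous improvement of the
$2\text{-}\cl{EXPSPACE}$ bound. For algebraic power series, a special case,
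Balaji, Clemente, Nosan, Shirmohammadi and Worrell~\cite{BCNSW23} placed
zeroness in $\cl{coRP}^{\cl{PP}}$.

For a single vector field, Gabrielov~\cite{Gab99} proved a singly exponential
bound on the order of vanishing of a polynomial along a trajectory, and
Binyamini~\cite{Bin16} sharpened it. The one-letter case of the upper bound in
Theorem~\ref{thm:witness} is therefore theirs. Gabrielov's proof rests on a
formula for the order in terms of Euler characteristics, which is the main
external ingredient of our algorithm. He observed that it makes the order
computable in algebraic terms, without a complexity analysis. He also bounded
the degree of nonholonomy of several vector fields by passing to a single one,
whose degree is exponential in the dimension~\cite{Gab95,Gab99}. Our
Lemma~\ref{lem:generic} serves a similar purpose with an additive loss in the
degree. It can be read as an effective form of Sussmann's principle that generic
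inputs of an analytic system are universal~\cite{Sus79}.

The counting procedure of \S\ref{sec:count} and Appendix~\ref{app} adapts known
methods. Taking the extreme coefficient of a perturbed resultant is due to
Canny~\cite{Can90}. Andrews, Garg and Schost~\cite{AGS26} computed resultants in
the counting hierarchy by a formal homotopy, and limits of resultants are used
in this setting in~\cite{BSTW26,AGOS26}. The combination of Newton iteration, a
product over branches and Fourier extraction of coefficients, which keeps the
level low, appears in~\cite{Mei26}. Computing long products by discrete
logarithms is standard~\cite{HAB02,ABKM09}. What we add is the reduction of
\WBPP\ zeroness to such a count.

\paragraph{Preliminaries.}
A \emph{circuit} has binary addition and multiplication gates, and its inputs
are variables and rational constants written in binary. A circuit of size $\nu$
computes polynomials of degree at most $2^\nu$.

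Let $x=(x_1,\dots,x_k)$ and let $K$ be a field of characteristic zero. A
$K$-linear derivation $L$ of $K[x]$ is determined by the polynomials $Lx_i$, and
its \emph{degree} is their largest degree. It is \emph{nonsingular} if
$(Lx_i)(0)\ne0$ for some $i$. By the Leibniz rule, the map
$p\mapsto\sum_n(L^np)(0)\,\tau^n/n!$ is a ring homomorphism
$K[x]\to K[[\tau]]$. It therefore has the form $p\mapsto p(\gamma)$ for a tuple
$\gamma\in K[[\tau]]^k$ with $\gamma(0)=0$, the \emph{trajectory} of $L$. We
have $\frac{d}{d\tau}p(\gamma)=(Lp)(\gamma)$. The \emph{order} of $p$ along $L$
is the order of the power series $p(\gamma)$, namely
\[
  \ord_Lp:=\min\{n\mid (L^np)(0)\neq0\}\in\N\cup\{\infty\}.
\]
Whenever we argue over $\C$, we regard indeterminate parameters as algebraically
independent complex numbers. The open ball of radius $\rho$ around the origin is
$B_\rho$. The phrase ``for $0<|\eps|\ll\rho\ll1$'' means: for every small enough
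$\rho>0$, and every complex $\eps\ne0$ that is small enough given $\rho$. The
\emph{multiplicity} of an isolated solution of a polynomial system is the
dimension of its local algebra.

\section{Short witnesses for weighted basic parallel processes}
\label{sec:witness}

\subsection{Weighted basic parallel processes}

A \WBPP~\cite{Cle24} has a finite alphabet $\Sigma$, nonterminals
$X_1,\dots,X_k$, a final weight $c_i\in\Q$ for each nonterminal, and a
derivation $\Delta_a$ of $\Q[X_1,\dots,X_k]$ for each $a\in\Sigma$. The
polynomials $\Delta_aX_i$ are its \emph{transitions}. For $w=a_1\cdots a_n$ let
$\Delta_w:=\Delta_{a_n}\circ\dots\circ\Delta_{a_1}$. A \emph{configuration} is a
polynomial $\alpha$, and its series is
\[
  \sem\alpha:\Sigma^*\to\Q,\qquad \sem\alpha_w:=(\Delta_w\alpha)(c_1,\dots,c_k).
\]
The \emph{zeroness problem} asks whether $\sem\alpha=0$ for a given initial
configuration $\alpha$. To compare two \WBPP, one takes their disjoint union and
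the difference of their initial configurations.

We use the variables $x_i:=X_i-c_i$ throughout, so that
$\sem\alpha_w=(\Delta_w\alpha)(0)$. This does not change degrees. We call a
\WBPP\ \emph{clocked} if $(\Delta_bx_1)(0)\ne0$ for some letter $b$.

\subsection{From many derivations to one}

The obvious way to merge the derivations $\Delta_a$ is to take a linear
combination. With constant coefficients this loses information.

\begin{example}
Let $\Delta_a$ send $(x_1,x_2,x_3)$ to $(1,0,x_2)$, and let $\Delta_b$ send it
to $(0,1,-x_1)$. Then $\sem{x_3}$ has value $1$ on $ab$ and $-1$ on $ba$, yet
$x_3$ vanishes on the trajectory of every constant linear combination of
$\Delta_a$ and $\Delta_b$. In contrast, the trajectory of
$\Delta_a+x_1\Delta_b$ is $(\tau,\tau^2/2,-\tau^3/6)$.
\end{example}

We show that coefficients of degree less than $k$ always suffice. Take
indeterminates $\beta_{a,j}$, let $K:=\Q(\beta)$, and define the \emph{generic
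derivation} of $K[x]$ by
\begin{equation}\label{eq:L}
  L:=\sum_{a\in\Sigma}\ \sum_{j=0}^{k-1}\beta_{a,j}\,x_1^j\,\Delta_a .
\end{equation}
If the \WBPP\ is clocked, then
$(Lx_1)(0)=\sum_a\beta_{a,0}(\Delta_ax_1)(0)\neq0$.

\begin{lemma}\label{lem:generic}
Consider a clocked \WBPP\ and a configuration $\alpha\in\Q[x]$.
\begin{enumerate}
\item If $\ord_L\alpha=n<\infty$, then $\sem\alpha$ has a witness of length at
most $n$.
\item If $\ord_L\alpha=\infty$, then $\sem\alpha=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Leibniz rule and induction, $L^n\alpha$ lies in the ideal of $K[x]$
generated by the $\Delta_w\alpha$ with $|w|\le n$. If $(L^n\alpha)(0)\ne0$, then
one of these generators is nonzero at the origin. This proves the first point.

Let $\gamma$ be the trajectory of $L$. The second point follows from the next
claim. Indeed, if $\alpha(\gamma)=0$, then the claim gives
$(\Delta_w\alpha)(\gamma)=0$ for every word $w$, and we can set $\tau=0$.

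\begin{claim}
If $p\in\Q[x]$ and $p(\gamma)=0$, then $(\Delta_ap)(\gamma)=0$ for every
$a\in\Sigma$.
\end{claim}

Fix $a$. Let $\xi_a$ and $\xi$ be the column vectors $(\Delta_ax_i)_i$ and
$(Lx_i)_i$, so that $d\gamma/d\tau=\xi(\gamma)$. Put $t:=\gamma_1$ and
$A:=(\partial_x\xi)(\gamma)$. Let $\Phi$ be the invertible matrix over
$K[[\tau]]$ with $d\Phi/d\tau=A\Phi$ and $\Phi(0)=I$. For $0\le j<k$ the vector
$g_j:=\partial\gamma/\partial\beta_{a,j}$ satisfies
\[
  \frac{dg_j}{d\tau}=Ag_j+t^j\xi_a(\gamma),\quad g_j(0)=0,
  \qquad\text{hence}\qquad
  g_j=\Phi\int t^j\,\Phi^{-1}\xi_a(\gamma)\,d\tau .
\]
Here and below, integrals are formal antiderivatives with constant term zero.

Since $(Lx_1)(0)\neq0$, the series $t$ has order exactly $1$. Thus
$K[[\tau]]=K[[t]]$, and we may use $t$ as the variable. Define a row vector and
a column vector by
\[
  r:=(\partial_xp)(\gamma)\,\Phi,
  \qquad
  h:=\frac{d\tau}{dt}\,\Phi^{-1}\xi_a(\gamma).
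\]
The coefficients of $p$ do not depend on $\beta$. Differentiating $p(\gamma)=0$
with respect to $\beta_{a,j}$ therefore gives
\begin{equation}\label{eq:moments}
  r\cdot\int t^jh\,dt=0\qquad(0\le j<k).
\end{equation}
Let $C$ be the $k$-fold antiderivative of $h$ with respect to $t$. Cauchy's
formula for repeated integration reads
\[
  C^{(k-1-i)}=\frac1{i!}\sum_{j=0}^i\binom ij(-1)^j\,t^{i-j}\int t^jh\,dt
  \qquad(0\le i<k).
\]
By~\eqref{eq:moments}, $r$ annihilates $C,C',\dots,C^{(k-1)}$. These vectors lie
in $K((t))^k$, a space of dimension $k$. So for some $i\le k$ the vector
$C^{(i)}$ is in the $K((t))$-span of $C,\dots,C^{(i-1)}$. That span is then
closed under differentiation, and it contains $C^{(k)}=h$. We conclude that
\[
  0=r\cdot h=\frac{d\tau}{dt}\,(\partial_xp)(\gamma)\,\xi_a(\gamma)
   =\frac{d\tau}{dt}\,(\Delta_ap)(\gamma).
\]
As $d\tau/dt\ne0$, the claim follows.
\end{proof}

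\subsection{Length of shortest witnesses}

We use the following estimate, in the form in which it is stated
in~\cite[\S3]{Bin14}.

\begin{theorem}[Binyamini~\cite{Bin16}]\label{thm:bin}
Let $d,\delta\ge1$. Let $L$ be a nonsingular derivation of $\C[x_1,\dots,x_k]$
of degree at most $\delta$, and let $p$ be a polynomial of degree at most $d$.
If $\ord_Lp$ is finite, then $\ord_Lp\le2^{k+1}(d+(k-1)\delta)^k$.
\end{theorem}

If the transitions have degree at most $D$, then the generic derivation has
degree at most $D+k-1$. We have $D+(k-1)(D+k-1)\le k(D+k)$. So for a clocked
\WBPP\ and a configuration $\alpha$ of degree at most $D$,
Lemma~\ref{lem:generic} and Theorem~\ref{thm:bin} give
\begin{equation}\label{eq:gap}
  \ord_L\alpha=\infty\ \text{ if }\sem\alpha=0,
  \qquad\qquad
  \ord_L\alpha\le\Lambda(k,D)\ \text{ if }\sem\alpha\ne0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:witness}]
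Suppose that $\sem\alpha\neq0$. If $(\Delta_ax_i)(0)=0$ for all $a$ and $i$,
then $(\Delta_ap)(0)=0$ for every $a$ and every polynomial $p$. In this case the
witness must be the empty word. Otherwise we renumber the variables so that the
\WBPP\ is clocked. The upper bound follows from~\eqref{eq:gap} and the first
point of Lemma~\ref{lem:generic}.

For the lower bound take one letter, with $\Delta x_1=1$ and
$\Delta x_{i+1}=x_i^D$, and let $\alpha=x_k^D$. The $i$-th component of the
trajectory of $\Delta$ is a positive multiple of $\tau^{n_i}$, where $n_1=1$ and
$n_{i+1}=Dn_i+1$. The only witness thus has length $Dn_k=D+\dots+D^k$.
\end{proof}

\section{Zeroness in the counting hierarchy}
\label{sec:zeroness}

By~\eqref{eq:gap} it suffices to compute $\ord_L\alpha$ up to an exponential
threshold. We first turn this order into numbers of solutions of polynomial
systems, and then we count the solutions.

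\subsection{Orders of vanishing and Milnor numbers}

\paragraph{Preliminaries.}
Let $G=(G_1,\dots,G_q)$, with $1\le q\le k$, be polynomials in $\C[x]$ that
vanish at the origin. They define an \emph{isolated complete intersection
singularity} (ICIS) if their differentials are linearly independent at every
common zero in some punctured neighbourhood of the origin. The zero set then has
dimension $k-q$ at the origin, where it is allowed to be smooth. A
\emph{smoothing} of $G$ is a holomorphic family $G^\eps$ with $G^0=G$ such that,
for $0<|\eps|\ll\rho\ll1$, the differentials $dG^\eps_i$ are linearly
independent on $\{G^\eps=0\}\cap B_\rho$. We write $\chi$ for the Euler
characteristic. The next two facts are classical; see~\cite[Chapters 2, 5 and
6]{Loo84}.

\begin{fact}[Milnor, Hamm~\cite{Ham71}]\label{fact:milnor}
If $G$ defines an ICIS, then there is an integer $\mu(G)$, its \emph{Milnor
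number}, such that every smoothing satisfies
\[
  \chi(\{G^\eps=0\}\cap B_\rho)=1+(-1)^{k-q}\mu(G)
  \qquad\text{for }0<|\eps|\ll\rho\ll1 .
\]
\end{fact}

\begin{fact}[L\^e~\cite{Le74}, Greuel~\cite{Gre75}]\label{fact:lg}
Suppose that $G$ and $G'=(G_1,\dots,G_{q-1})$ both define an ICIS. Let $\rho>0$
be small, and let $w$ be a regular value of $G'$ that is small enough given
$\rho$. Then $G_q$ has finitely many critical points on the manifold
$\{G'=w\}\cap B_\rho$, and their multiplicities add up to $\mu(G')+\mu(G)$. For
$q=1$ the manifold is $B_\rho$ and $\mu(G'):=0$.
\end{fact}

\noindent
The multiplicity of a critical point is that of the zero of the gradient in
local coordinates. The link with orders of vanishing is the following result.

\begin{theorem}[{Gabrielov~\cite[Theorem 1 and Lemma 1]{Gab99}}]\label{thm:gab}
Let $L$ be a nonsingular derivation of $\C[x]$, and let $H\in\C[x]$ have finite
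order along $L$. There is a holomorphic family $H^\eps$ with $H^0=H$ for which
the following holds for $0<|\eps|\ll\rho\ll1$. For $1\le q\le k$, the functions
$H^\eps,LH^\eps,\dots,L^{q-1}H^\eps$ have linearly independent differentials on
their common zero set $W_q\subseteq B_\rho$, and
\[
  \ord_LH=\chi(W_1)+\dots+\chi(W_k).
\]
\end{theorem}

\noindent
The idea, which~\cite{Gab99} credits in this form to Khovanskii, is that every
nearby trajectory meets $W_1$ in $\ord_LH$ points, counted with multiplicity. A
point has multiplicity at least $q$ exactly when it lies in $W_q$. One
integrates this count with respect to the Euler characteristic.

\paragraph{Perturbation.}
Write $H_j:=L^jH$. We say that $H$ is \emph{regular} for $L$ if
$(H_0,\dots,H_{q-1})$ defines an ICIS for every $1\le q\le k$. A configuration
need not be regular, and its order may be infinite. One perturbation removes
both obstacles.

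\begin{lemma}\label{lem:perturb}
Let $K\subseteq\C$ be a field, let $L$ be a derivation of $K[x]$ with
$(Lx_1)(0)\ne0$, let $\alpha\in K[x]$, and let $M\ge k$. For numbers
$\theta_{ij}$ algebraically independent over $K$, put
\begin{equation}\label{eq:H}
  H:=x_1^k\,\alpha+\sum_{i=1}^k\sum_{j=0}^{k-1}\theta_{ij}\,x_i^M\,x_1^j .
\end{equation}
Then $\ord_LH=\min(k+\ord_L\alpha,\,M)$, and $H$ is regular for $L$.
\end{lemma}

\begin{proof}
The trajectory $\gamma$ has coefficients in $K$, and the numbers $1,\theta_{ij}$
are linearly independent over $K$. So the order of $H(\gamma)$ is the least
order of the series $\gamma_1^k\alpha(\gamma)$ and $\gamma_i^M\gamma_1^j$. Since
$\gamma_1$ has order $1$ and every $\gamma_i$ has order at least $1$, this is
$\min(k+\ord_L\alpha,M)$. In particular $H_0,\dots,H_{k-1}$ vanish at the
origin.

Let $U:=\{y\in\C^k\mid y\ne0,\ (Lx_1)(y)\ne0\}$, which contains a punctured
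neighbourhood of the origin. Take $y\in U$ and an index $i$ with $y_i\neq0$. On
the integral curve of $L$ through $y$, the function $x_1-y_1$ is a local
parameter and $x_i^M$ is a unit. Hence, for a nonzero univariate polynomial $g$
of degree less than $k$, the product $x_i^Mg(x_1)$ vanishes on this curve at $y$
to order less than $k$. The linear map
\[
  g\longmapsto\bigl(L^j(x_i^Mg(x_1))(y)\bigr)_{0\le j<k}\in\C^k
\]
is thus injective, and so it is bijective.

Fix $q\le k$. Let $H^\vartheta$ be~\eqref{eq:H} with arbitrary coefficients
$\vartheta\in\C^{k^2}$ in place of $\theta$, and consider
\[
  \Psi:U\times\C^{k^2}\to\C^q,\qquad
  \Psi(y,\vartheta):=\bigl((L^jH^\vartheta)(y)\bigr)_{0\le j<q}.
\]
For each $y$ this map is affine and surjective in $\vartheta$, so it is a
submersion. Hence $Y:=\Psi^{-1}(0)$ is a smooth variety defined over $K$. By the
algebraic Sard theorem, the critical values of the projection $Y\to\C^{k^2}$ lie
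in a proper subvariety defined over $K$. Therefore $\theta$ is a regular value.
Equivalently, $dH_0,\dots,dH_{q-1}$ are linearly independent at every common
zero of $H_0,\dots,H_{q-1}$ in $U$.
\end{proof}

\paragraph{The order formula.}
Consider a system of $m$ polynomial equations in $m$ unknowns
$x=(x_1,\dots,x_k)$ and $z=(z_1,\dots,z_{m-k})$, whose coefficients are
polynomials in $\eps$. We say that it has \emph{local count} $e$ if, for
$0<|\eps|\ll\rho\ll1$, it has finitely many solutions with $x\in B_\rho$ and
their multiplicities add up to $e$. No bound is imposed on $z$.

For $1\le q\le k$ and numbers $v_0,\dots,v_{k-2}$, define the following system
in the unknowns $x$ and $\lambda_0,\dots,\lambda_{q-2}$:
\begin{equation}\label{eq:lagrange}
  E^{(q)}:\qquad
  H_j=\eps v_j\quad(0\le j\le q-2),\qquad
  \partial_{x_i}H_{q-1}=\sum_{j=0}^{q-2}\lambda_j\,\partial_{x_i}H_j
  \quad(1\le i\le k).
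\end{equation}

\begin{lemma}\label{lem:formula}
Let $L$ be nonsingular, and let $H$ be regular for $L$ and of finite order.
Suppose that the $v_j$ are algebraically independent over a field $K'$ that
contains the coefficients of $L$ and $H$. Then each $E^{(q)}$ has a local count
$e_q$, and
\begin{equation}\label{eq:formula}
  \ord_LH=k+\sum_{q=1}^k(-1)^{k-q}(k-q+1)\,e_q .
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu_q:=\mu(H_0,\dots,H_{q-1})$ and $\mu_0:=0$. By Sard's theorem, some
nonzero polynomial $Q$ over $K'$ vanishes on the critical values of
$(H_0,\dots,H_{q-2})$. The polynomial $Q(\eps v_0,\dots,\eps v_{q-2})$ in $\eps$
is nonzero by algebraic independence. So $(\eps v_0,\dots,\eps v_{q-2})$ is a
regular value for all but finitely many $\eps$.

Near a point of the fibre over such a value, choose local coordinates that begin
with $H_0,\dots,H_{q-2}$. A change of coordinates multiplies the last $k$
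equations of $E^{(q)}$ by an invertible matrix. In the new coordinates, $q-1$ of
them express the $\lambda_j$ as partial derivatives of $H_{q-1}$, and the others
say that the gradient of $H_{q-1}$ along the fibre vanishes. The solutions of
$E^{(q)}$ therefore correspond, with multiplicities, to the critical points of
$H_{q-1}$ on the fibre. By Fact~\ref{fact:lg}, the local count exists and equals
$e_q=\mu_{q-1}+\mu_q$. It follows that $\mu_n=\sum_{q\le n}(-1)^{n-q}e_q$.

The family of Theorem~\ref{thm:gab} provides a smoothing of
$(H_0,\dots,H_{n-1})$ for each $n\le k$. By Fact~\ref{fact:milnor},
\[
  \ord_LH=\sum_{n=1}^k\bigl(1+(-1)^{k-n}\mu_n\bigr)
         =k+\sum_{n=1}^k\sum_{q=1}^n(-1)^{k-q}e_q ,
\]
which is~\eqref{eq:formula}.
\end{proof}

\begin{example}
Let $H=x_2^2-x_1^3$ and $L=\partial_{x_1}+a\,\partial_{x_2}$ with $a\in\Q$. The
cusp has $e_1=2$. The number $e_2$ is the order of the Jacobian determinant
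$12x_1x_2-6ax_1^2$ of $(H,LH)$ on the parametrisation $(s^2,s^3)$ of the cusp.
It is $4$ if $a\ne0$ and $5$ if $a=0$. Formula~\eqref{eq:formula} gives
$2-2e_1+e_2=2$ and $3$ respectively. These are indeed the orders of
$H(\tau,a\tau)=a^2\tau^2-\tau^3$.
\end{example}

\subsection{Counting solutions near the origin}
\label{sec:count}

\begin{proposition}\label{prop:count}
There is a randomised polynomial-time algorithm with a $\CP2$ oracle for the
following task. The input is a circuit for $m$ polynomials in
$\Q[\pi,\eps,x,z]$, where $(x,z)$ are $m$ unknowns and $\pi$ is a tuple of
parameters. It is promised that the system has a local count for some
algebraically independent value of $\pi$. The algorithm outputs this count with
probability at least $3/4$.
\end{proposition}

We first make the system quadratic. For each gate, add to $z$ a new unknown and
add the equation that defines it from the inputs of the gate. Replace each
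original equation by the vanishing of its output gate. The system remains
square, and the solutions correspond with the same $x$ and the same
multiplicities. After clearing denominators we thus have explicit integer
polynomials $E_1,\dots,E_m$ of total degree at most $2$. Write
$y=(y_1,\dots,y_m)=(x,z)$.

With a new variable $s$, put
\begin{equation}\label{eq:G}
  G_i:=y_i^3-y_i-sE_i\qquad(1\le i\le m).
\end{equation}
As polynomials in $y$, these have the pairwise coprime leading terms $y_i^3$.
Hence $A:=\Z[\pi,\eps,s][y]/(G_1,\dots,G_m)$ is a free module over
$\Z[\pi,\eps,s]$, with basis $y^n$ for $n\in\{0,1,2\}^m$. With further variables
$\sigma$ and $u=(u_0,\dots,u_m)$, let
\[
  \ell(y):=u_0+\sum_{i\le k}u_iy_i+\sigma\sum_{i>k}u_iy_i ,
\]
and let $R\in\Z[\pi,\eps,s,\sigma,u]$ be the determinant of multiplication by
$\ell$ on $A$. At complex values of $\pi,\eps,s$, it is the product of $\ell(y)$
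over the $3^m$ solutions of $G=0$, repeated according to their multiplicities.
Define successively:
\begin{itemize}
\item $R_1$, the coefficient of the highest power of $s$ in $R$;
\item $R_2$, the coefficient of the lowest power of $\sigma$ in $R_1$;
\item $R_3$, the coefficient of the lowest power of $\eps$ in $R_2$;
\item $e(R)$, the lowest exponent of $u_0$ in $R_3$.
\end{itemize}

\begin{lemma}\label{lem:limit}
If the system $E=0$ has local count $e$, then $e(R)=e$.
\end{lemma}

\begin{proof}
Give $\pi$ its algebraically independent value. This does not turn any nonzero
coefficient into zero.

A \emph{cycle} is a multiset of $3^m$ points of $\Proj^m(\C)$. Its \emph{form}
is the product of the linear forms $u_0p_0+\dots+u_mp_m$ over its points
$(p_0:\dots:p_m)$, taken up to a scalar. The map from cycles to forms is
continuous and injective on a compact space, so it is a closed embedding. This
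gives the following principle. Suppose that a polynomial $Q(\eta,u)$ is the form
of a cycle $Z_\eta$ for all small $\eta\neq0$. Then $Z_\eta$ converges as
$\eta\to0$, and the form of the limit is the coefficient of the lowest power of
$\eta$ in $Q$. We apply the principle three times, identifying $\C^m$ with the
chart $p_0=1$.

Fix $\eps$ outside the finite set where $R_2$ vanishes identically in $u$. At
$\sigma=1$, the polynomial $R$ is the form of the cycle of solutions of $G=0$.
For $\eta=1/s$ these equations read $E_i=\eta(y_i^3-y_i)$. As $\eta\to0$, the
cycle converges to a cycle $Z^1_\eps$, whose form is $R_1$ at $\sigma=1$. Every
affine point of $Z^1_\eps$ solves $E=0$. Moreover, every isolated solution of
$E=0$ occurs in $Z^1_\eps$ with its multiplicity, because the multiplicity of an
isolated solution of a square system is conserved under small perturbations. So
for $0<|\eps|\ll\rho\ll1$, the cycle $Z^1_\eps$ has exactly $e$ affine points
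with $x\in B_\rho$.

For $\sigma\ne0$, the polynomial $R_1$ is the form of the image of $Z^1_\eps$
under $(p_0:x:z)\mapsto(p_0:x:\sigma z)$. As $\sigma\to0$, this image converges
to a cycle $Z^2_\eps$ with form $R_2$. An affine point $(x,z)$ tends to $(x,0)$,
and points at infinity remain at infinity. Hence $Z^2_\eps$ has exactly $e$
points in the open ball of radius $\rho$ in $\C^m$.

Finally, $Z^2_\eps$ converges as $\eps\to0$ to a cycle $Z^3$ with form $R_3$.
Choose $\rho$ so small that the closed ball of radius $\rho$ contains no point
of $Z^3$ other than the origin. Then the origin occurs exactly $e$ times in
$Z^3$. It is the only point whose linear form is divisible by $u_0$, so
$e=e(R)$.
\end{proof}

The polynomial $R$ has exponential degree and coefficients of exponential bit
length, so it cannot be written down. Its extreme exponents can nevertheless be
found.

\begin{lemma}\label{lem:arith}
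Given $E_1,\dots,E_m$, the number $e(R)$ can be computed with probability at
least $3/4$ in randomised polynomial time with a $\CP2$ oracle.
\end{lemma}

\noindent
The proof is in Appendix~\ref{app}. One level of counting multiplies the $3^m$
factors of $R$, and a second level extracts coefficients.
Lemmas~\ref{lem:limit} and~\ref{lem:arith} prove Proposition~\ref{prop:count}.

\subsection{The zeroness algorithm}

It remains to check that the systems~\eqref{eq:lagrange} have small circuits.
Differentiating a circuit $k$ times in succession could increase its size
exponentially, so we compute all the derivatives together.

\begin{lemma}\label{lem:circuit}
Given a circuit for $p$ and $Lx_1,\dots,Lx_k$, and a number $n$ in unary, one
can construct in polynomial time a circuit for $p,Lp,\dots,L^np$. Variables
other than $x$ are treated as constants.
\end{lemma}

\begin{proof}
For every gate $g$ of the given circuit and every $1\le j\le n$ we add a gate
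for $L^jg$. We proceed by increasing $j$, and for fixed $j$ in topological
order. For a constant we use $0$. For a variable we use
$L^jx_i=L^{j-1}(Lx_i)$, which is available because $Lx_i$ is a gate of the given
circuit. For a sum we use linearity. For a product we use
$L^j(gh)=\sum_i\binom ji L^ig\cdot L^{j-i}h$. Each step adds $O(n)$ gates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\Sigma$ is nonempty. Add a new variable on which every
$\Delta_a$ takes the value $1$, and number it first. This does not change
$\sem\alpha$, and it makes the \WBPP\ clocked. Let $k$ be the resulting number
of variables, let $\nu$ be the size of the input, and put
\[
  D:=2^\nu,\qquad M:=k+\Lambda(k,D)+1 .
\]
The number $M$ has polynomially many bits. Define $L$ by~\eqref{eq:L} and $H$
by~\eqref{eq:H}, with $K=\Q(\beta)$. By~\eqref{eq:gap} and
Lemma~\ref{lem:perturb}, $H$ is regular for $L$, its order is finite, and
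\[
  \sem\alpha=0\iff\ord_LH=M .
\]
By repeated squaring, $H$ has a circuit of polynomial size in $x$ and $\theta$.
Lemma~\ref{lem:circuit}, applied to $L$ and then once to each $\partial_{x_i}$,
yields circuits for $E^{(1)},\dots,E^{(k)}$ in polynomial time. Their parameters
are $\pi=(\beta,\theta,v)$. By Lemma~\ref{lem:formula}, each of these systems
has a local count. We compute the counts with Proposition~\ref{prop:count},
repeating each call so that its error probability is at most $1/(3k)$. We accept
if the right-hand side of~\eqref{eq:formula} equals $M$.

This is a $\ourclass$ algorithm. The inclusion $\cl{BPP}\subseteq\cl{PP}$
relativises, so $\ourclass\subseteq\CP3$.
\end{proof}

\begin{remark}
Over one letter we can take $L=\Delta$ in this proof. Then $\ord_LH-k$ is the
length of the shortest witness whenever there is one, so the algorithm computes
that length exactly.
\end{remark}

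\paragraph{Application to \BPP.}
In a \BPP\ in standard form, the rule of each nonterminal is a sum of terms
$a.(X_{i_1}\parallel\dots\parallel X_{i_n})$. Following~\cite{Cle24}, each such
term contributes the monomial $X_{i_1}\cdots X_{i_n}$ to the corresponding
transition of a \WBPP\ of the same size, whose series counts accepting runs.
Multiplicity equivalence is equality of these series. A \BPP\ is unambiguous if
its series takes only the values $0$ and $1$, and then the series is the
characteristic function of its language. This proves Corollary~\ref{cor:bpp}.

\paragraph{Lower bound.}
A deterministic polynomial-time algorithm for zeroness would derandomise
polynomial identity testing.

\begin{proposition}\label{prop:pit}
Identity testing for integer algebraic circuits reduces in polynomial time to
zeroness of \WBPP\ over one letter, with explicitly given quadratic transitions.
\end{proposition}

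\begin{proof}
By~\cite{ABKM09} it suffices to test whether a circuit over $1,+,-,\times$
without variables evaluates to zero. Arrange the circuit in layers, each
containing a gate of value $1$. We can then assume that layer $0$ consists of
that gate alone, and that each gate $g$ in a layer $i\ge1$ is an integer
quadratic form $Q_g$ in the gates of layer $i-1$.

Introduce a nonterminal $X_g$ for each gate. In layer $0$ it has final weight
$1$ and $\Delta X_g=0$. In layer $i\ge1$ it has final weight $0$ and
$\Delta X_g=(2^i-1)\,Q_g(X)$. By induction on $i$, the power series
$\sum_n\sem{X_g}_{a^n}\tau^n/n!$ is the value of $g$ times $\tau^{2^i-1}$. So
the series of the output gate is zero exactly when the circuit evaluates to
zero.
\end{proof}

\section{Constructible differentially finite power series}
\label{sec:cdf}

A system of \CDF\ equations for power series $f=(f_1,\dots,f_k)$ in commuting
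variables $t_1,\dots,t_d$ has the form
\begin{equation}\label{eq:cdf}
  \partial_{t_j}f_i=P_{ij}(f)\quad(1\le i\le k,\ 1\le j\le d),\qquad f(0)=c,
\end{equation}
with $P_{ij}\in\Q[X_1,\dots,X_k]$ and $c\in\Q^k$. Dependence on the $t_j$ is
covered by including them among the $f_i$. The zeroness problem asks whether
$p(f)=0$ for a given polynomial $p$, under the promise that a solution exists.
The reductions below follow~\cite{Cle24,Cle25b}; we include the proofs to show
that they take polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm:cdf}]
Take the \WBPP\ over $\{1,\dots,d\}$ with $\Delta_jX_i:=P_{ij}$ and final
weights $c$. If $f$ solves~\eqref{eq:cdf}, then
$\partial_{t_j}(p(f))=(\Delta_jp)(f)$ for every polynomial $p$. Hence
$\sem p_{j_1\cdots j_n}$ is the constant term of
$\partial_{t_{j_n}}\cdots\partial_{t_{j_1}}p(f)$. So $p(f)=0$ exactly when
$\sem p=0$, and Theorem~\ref{thm:main} applies.

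We claim that a solution exists exactly when
\begin{equation}\label{eq:comm}
  \sem{(\Delta_a\Delta_b-\Delta_b\Delta_a)X_i}=0\qquad\text{for all }a,b,i .
\end{equation}
This is necessary because partial derivatives commute. Conversely,
assume~\eqref{eq:comm}. The set $Z:=\{p\mid\sem p=0\}$ is closed under every
$\Delta_j$, and it is an ideal by the Leibniz rule. Each commutator
$\Delta_a\Delta_b-\Delta_b\Delta_a$ is a derivation that maps the variables into
$Z$, so it maps every polynomial into $Z$. The $\Delta_j$ therefore induce
commuting derivations of $\Q[X]/Z$. Evaluation at $c$ is defined on this
quotient, and
\[
  T(p):=\sum_{n\in\N^d}(\Delta_1^{n_1}\cdots\Delta_d^{n_d}p)(c)\,
        \frac{t_1^{n_1}\cdots t_d^{n_d}}{n_1!\cdots n_d!}
\]
is a ring homomorphism with $\partial_{t_j}T(p)=T(\Delta_jp)$. Thus
$f_i:=T(X_i)$ solves~\eqref{eq:cdf}.

The configurations in~\eqref{eq:comm} have circuits of polynomial size, so
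solvability amounts to polynomially many zeroness tests.
\end{proof}

\begin{remark}\label{rem:alg}
Let $y(t)$ be the algebraic power series with $y(0)=0$ defined by a polynomial
system $y=P(t,y)$, where $P$ and $\partial_yP$ vanish at the origin. Put
$W:=(I-\partial_yP)^{-1}$. Then $\partial_{t_j}y=W\,(\partial_{t_j}P)(t,y)$ and
$\partial_{t_j}W=W\,\partial_{t_j}[(\partial_yP)(t,y)]\,W$. This gives a \CDF\
system for $(t,y,W)$ with circuits of polynomial size. So the problem of
Theorem~\ref{thm:main} contains the zeroness problem of~\cite{BCNSW23}.
\end{remark}

\section{Conclusions}

We have lowered the complexity of \WBPP\ zeroness from $2\text{-}\cl{EXPSPACE}$
to the third level of the counting hierarchy, and the length of shortest
witnesses from doubly to singly exponential. Two gaps remain.

\paragraph{Exact complexity.}
Zeroness lies between polynomial identity testing and $\ourclass$, and we have
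not closed this gap. Our bound uses one more level of counting than the
$\cl{coRP}^{\cl{PP}}$ bound for algebraic series. By Remark~\ref{rem:alg}, a
randomised polynomial-time algorithm would be new already in that special case.
In the other direction, we do not know whether zeroness is hard for $\cl{NP}$ or
for $\cl{coNP}$.

\paragraph{Dependence on the number of nonterminals.}
The two bounds of Theorem~\ref{thm:witness} differ by a factor $k^{O(k)}$. For
$D=2$ they leave the worst-case witness length between $2^k$ and
$2^{O(k\log k)}$. The same gap is present for a single derivation in
Theorem~\ref{thm:bin}.

\appendix
\section{Additional material for \S\ref{sec:zeroness}}
\label{app}

We prove Lemma~\ref{lem:arith}, keeping the notation of \S\ref{sec:count}. Here
``polynomial'' refers to the size of the explicit quadratic system $E$.

\paragraph{Size of $R$.}
A basis monomial of $A$ multiplied by $y_i$ has degree at most $2m+1$ in $y$.
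Rewriting $y_i^3$ as $y_i+sE_i$ lowers the degree in $y$, so at most $2m+1$
rounds express the product in the basis. Each round raises the degree in
$(\pi,\eps,s)$ by at most $3$. It multiplies the sum of the absolute values of
the coefficients by a number of polynomial bit length. The matrix of
multiplication by $\ell$ has $3^m$ rows, so we can compute a polynomially
bounded $r$ such that
\[
  \deg R<2^r\qquad\text{and every coefficient of $R$ has absolute value at most }2^{2^r}.
\]

\paragraph{A product formula.}
Let $p$ be an odd prime, and work over $\Fp[\pi,\eps,s]$. Let $J:=\partial_yG$
be the Jacobian matrix of~\eqref{eq:G}. For $\zeta\in\{-1,0,1\}^m$ we have
$G(\zeta)\equiv0\pmod s$, and $J(\zeta)$ is congruent modulo $s$ to the diagonal
matrix with entries $3\zeta_i^2-1\in\{-1,2\}$. Let $W^{(0)}$ be the inverse of
this diagonal matrix, let $y^{(0)}:=\zeta$, and iterate
\[
  y^{(j+1)}:=y^{(j)}-W^{(j)}G(y^{(j)}),\qquad
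  W^{(j+1)}:=2W^{(j)}-W^{(j)}J(y^{(j+1)})\,W^{(j)} .
\]
By induction,
\[
  G(y^{(j)})\equiv0\quad\text{and}\quad J(y^{(j)})\,W^{(j)}\equiv I
  \pmod{s^{2^j}} .
\]
Indeed, the first congruence for $j+1$ follows from Taylor's formula. The second
follows from $y^{(j+1)}\equiv y^{(j)}\pmod{s^{2^j}}$ and the identity
$I-J(y^{(j+1)})W^{(j+1)}=(I-J(y^{(j+1)})W^{(j)})^2$.

Put $y_\zeta:=y^{(r)}$ and
\[
  \widetilde R:=\prod_{\zeta\in\{-1,0,1\}^m}\ell(y_\zeta)
  \ \in\ \Fp[\pi,\eps,s,\sigma,u].
\]
Each factor has a circuit over $\Fp$ with polynomially many gates, constructible
from $\zeta$ and $p$. Thus $\deg\widetilde R<2^{r'}$ for a polynomially bounded
$r'\ge r$ that does not depend on $p$.

Let $S:=\Fp[\pi,\eps,s]/(s^{2^r})$. Evaluation at the points $y_\zeta$ is a
homomorphism of $S$-algebras $A\otimes S\to S^{3^m}$. Modulo $s$, its matrix is
a tensor power of the Vandermonde matrix of $-1,0,1$, which is invertible. Since
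$s$ is nilpotent in $S$, the homomorphism is an isomorphism. It diagonalises
multiplication by $\ell$, and therefore
\begin{equation}\label{eq:cong}
  R\equiv\widetilde R\pmod{p,\ s^{2^r}} .
\end{equation}

\paragraph{First level: evaluating the product.}
We show that $\widetilde R$ can be evaluated at a given point over $\Fp$ in time
polynomial in the input and $\log p$, with a $\#\cl P$ oracle. The value
$\varphi(\zeta)\in\Fp$ of each factor is computable in polynomial time. One
query decides whether some $\varphi(\zeta)$ is zero, in which case the product
is zero. Otherwise, use the oracle as an $\cl{NP}$ oracle to factor $p-1$ and
then to find a generator $g$ of $\Fp^*$. Query the number $N$ of triples
$(\zeta,i,j)$ with $0\le i<j<p-1$ and $g^j=\varphi(\zeta)$. This is the sum of
the discrete logarithms of the factors, so the product is $g^N$.

\paragraph{Second level: selecting exponents.}
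Assume that $p-1>2^{r'}$, and list all the variables of $R$ as $w_1,\dots,w_n$.
For a box $\mathcal I=\prod_i[a_i,b_i]\subseteq[0,2^r)^n$, let $R_{\mathcal I}$
be the sum of the terms of $R\bmod p$ whose exponent vectors lie in
$\mathcal I$. By~\eqref{eq:cong}, these are also the terms of $\widetilde R$
with exponents in $\mathcal I$. For $|j|<p-1$, the sum
$\sum_{\omega\in\Fp^*}\omega^j$ is $-1$ if $j=0$ and is $0$ otherwise. Hence,
for every $w\in\Fp^n$,
\[
  R_{\mathcal I}(w)=(-1)^n\sum_{\omega\in(\Fp^*)^n}\widetilde R(\omega)\,
  \prod_{i=1}^n\ \sum_{j=a_i}^{b_i}(w_i/\omega_i)^j .
\]
The inner geometric sums are computable in polynomial time. So each summand,
represented by an integer between $0$ and $p-1$, is computable in polynomial
time with a $\cl{PP}$ oracle. The sum of these integers is a function in
$\#\cl P^{\cl{PP}}$. By binary search it is computable in polynomial time with
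an oracle for $\cl{PP}^{\cl{PP}}=\CP2$.

\paragraph{The algorithm.}
Choose a random prime $p$ with $r''$ bits, where $r''>r'+2$ is polynomially
bounded. Fix a term of $R$ that has the extreme exponents of
$s,\sigma,\eps,u_0$ in the definition of $e(R)$. Its coefficient has at most
$2^r$ prime divisors, whereas there are $\Omega(2^{r''}/r'')$ primes with $r''$
bits. For $r''$ large enough, this term survives modulo $p$ with probability at
least $7/8$. Reduction modulo $p$ creates no new terms, so in that case
$R\bmod p$ has the same four extreme exponents as $R$.

We find these exponents in turn by four binary searches, each time fixing the
exponents already found. This takes $O(r)$ tests of the form
$R_{\mathcal I}\ne0$. For each test we evaluate $R_{\mathcal I}$ at a uniformly
random point of $\Fp^n$. By the Schwartz--Zippel lemma, a test errs with
probability at most $2^r/p$. For $r''$ large enough, these errors and the
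probability of failing to sample a prime total at most $1/8$. The last exponent
found is then $e(R)$ with probability at least $3/4$. \qed

\end{document}
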